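\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\cod}{cod}
\newcommand{\I}[1]{\mathbf{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sK}{\mathsf K}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{sbs}[thm]{}

\begin{document}

\title{Node polynomials via localized Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kleiman and Piene about a family of
curves on a family of surfaces: for $r\le8$, the class of the cycle of
$r$-nodal curves is an explicit Bell polynomial. We run their recursion
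with localized Chern classes. The correction needed for $r=8$ then becomes
a multiplicity, which we find by specializing to plane quartics. Their
hypothesis on cross ratios is not needed, and the constant $3281$ in their
formula is obtained by hand, as $(9^4+1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Kleiman and Piene
\cite[Theorem~5.4]{KP22}, which they had announced in
\cite[Theorem~2.5]{KP04}. Take a family of curves $D/Y$ on a smooth
projective family of surfaces, subject to certain bounds on codimensions.
The theorem provides a cycle $U(D,r)$ that counts the $r$-nodal curves, and
for $r\le8$, it computes the class of this cycle by an explicit algorithm.
We prove the whole statement, with one hypothesis fewer.

The method of blowing up one singular point after another is due to
Vainsencher \cite{Va}. Kleiman and Piene \cite{KP99} turned it into a
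recursion, which works as it stands for $r\le7$. For $r=8$, blowing up a
quadruple point creates a nonreduced curve, and a correction is required.
In \cite{KP22}, the correction is written in terms of the Segre classes of
five series of excess schemes, moved to complete local rings, and compared
with its counterpart on a versal deformation. The comparison needs the
cross ratio at the quadruple point to vary, although the authors expected
this hypothesis to be superfluous. The value of the correction is then
taken from a count of $8$-nodal plane quintics \cite[Example~3.8]{KP04}.
Dedieu's recent account \cite{De} follows the same route under the same
hypothesis.

Universal polynomials are known to exist for every $r$. For a linear system
on a fixed surface, they were conjectured by G\"ottsche \cite{Go}, and
established by Tzeng \cite{Tz} and by Kool, Shende, and Thomas \cite{KST}.
Laarakker \cite{La} treated families. Kazarian \cite{Ka} and Ohmoto
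\cite{Oh} treated multisingularities of maps. These works do not identify
the polynomials with the output of the algorithm, and none is used here.

Our proof rests on one change of viewpoint. Each step of the recursion
takes the zeros of a section of a vector bundle. If we use the localized
top Chern class at each step, then the recursion makes sense for
\emph{every} family, it always yields a Bell polynomial, and it commutes
with specialization. So the excess locus never has to be analyzed. We
simply deform the quadruple point to its tangent cone, and compute a single
number on a family of plane quartics with a torus action.

Several ingredients are borrowed. The induced pairs, the recursion, the
manipulation of Bell polynomials, and the use of a Vandermonde matrix in
Lemma~\ref{lm:ord} come from \cite{KP99,KP22}; we prove what we need of
them. Localized Chern classes and the deformation to the normal cone are
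taken from \cite{Fu}. Liu \cite{Liu} studied the excess contribution of
quadruple points in a symplectic setting. Finding a universal constant on a
quasihomogeneous model is the idea of Rim\'anyi's restriction method
\cite{Ri}; see also \cite{Ka}. Equation~\eqref{eq:blowup} has the shape of
the blowup equations of Nakajima and Yoshioka \cite{NY}.

Throughout, the ground field $k$ is algebraically closed of characteristic
$0$, schemes are of finite type over $k$ unless they are local, and Chow
groups have integer coefficients. Section~\ref{sc:pairs} sets up the
induced pairs and proves two local lemmas. Section~\ref{sc:virt} constructs
the localized classes and computes their direct images.
Section~\ref{sc:simple} shows that they count nodal curves, for every $r$,
when all the singularities are simple.

In Section~\ref{sc:main}, we state the main theorem, and prove it up to the
value of the correction term. Section~\ref{sc:spec} reduces that term to
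plane quartics, and Section~\ref{sc:value} evaluates it.

\section{The induced pairs}\label{sc:pairs}

\begin{sbs}{\bf Pairs.}
A \emph{pair} $(F/Y,D)$ consists of a smooth separated map $\pi\colon F\to Y$
of relative dimension $2$ and a relative effective divisor $D$ on $F/Y$. We
do not require $\pi$ to be proper. The \emph{curves} of the pair are the
geometric fibers of $D/Y$.

For $i\ge2$, the equation of $D$ gives a section $\sigma_i$ of the bundle of
principal parts $\mathcal P^{i-1}_{F/Y}(D)$, whose rank is $\binom{i+1}2$.
Let $X_i=X_i(D)\subset F$ be its scheme of zeros. Thus a section of $F_T/T$
lies in $X_i$ if and only if the equation of $D_T$ lies in the $i$th power
of the ideal of that section. Set $d_i:=\binom{i+1}2-2$, so that
\[d_2=1,\qquad d_3=4,\qquad d_4=8.\]

Blow up $F\times_YX_i$ along its tautological section. The result $F_i$ is
smooth over $X_i$. Let $E$ be the exceptional divisor, and let $D_i$ be the
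pullback of $D$ minus $iE$. Then $D_i$ is effective, and it is a divisor on
each fiber. So $(F_i/X_i,D_i)$ is a pair, the \emph{induced pair}. Its
formation commutes with base change. Given a point $x$ of multiplicity at
least $i$ on a curve $C$, we write $C_i$ for the corresponding curve of the
induced pair.
\end{sbs}

\begin{sbs}{\bf Singularities.}\label{sb:sing}
The equisingularity type $\I D$ of a reduced curve, or equivalently its
minimal Enriques diagram, has an expected codimension $\cod\I D$. We need
only the following facts from the standard classification; see
\cite[Section~2]{KP99}. The number $\cod\I D$ is a sum of positive
contributions, one from each singular point. A simple singularity $\I A_j$,
$\I D_j$, or $\I E_j$ contributes its Milnor number $j$. An ordinary
quadruple point contributes $8$. Every other singularity contributes at
least $9$.

Call a curve $C$ \emph{simple} if it is reduced and all its singularities
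are simple. Then write $\mu(C)$ for the sum of their Milnor numbers.
\end{sbs}

\begin{lem}\label{lm:table}
Let $C$ be simple, let $i$ be $2$ or $3$, and let $x\in C$ have
multiplicity at least $i$. Then $C_i$ is simple, and
$\mu(C_i)\le\mu(C)-d_i$. If equality holds and $C_i$ has only nodes, then
either $x$ is an ordinary triple point, or else $i=2$ and $x$ is a node.
\end{lem}

\begin{proof}
Blowing up the normal forms gives the following singularities along $E$:
\[
\begin{array}{c|ccccc}
x&\I A_j&\I D_j&\I E_6&\I E_7&\I E_8\\ \hline
C_2&\I A_{j-2}&\I D_{j-2}+\I A_1&\I A_5&\I D_6&\I E_7\\
C_3& &\I A_{j-5}&\I A_0&\I A_1&\I A_2
\end{array}
\]
Here $\I D_2=2\I A_1$ and $\I D_3=\I A_3$, and $\I A_j$ means no singularity
if $j\le0$. The assertions can be read off the table.
\end{proof}

\begin{lem}\label{lm:ord}
Let $A$ be an Artinian local $k$-algebra with algebraically closed residue
field. Let $\xi\colon\Spec A\to X_i$ be a map whose closed point is an
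ordinary $(i+1)$-fold point of its curve $C$, so that $C_i$ has $i+1$ nodes
on $E$. If $\xi$ factors through $X_{i+1}$, then each of these nodes extends
uniquely to an $A$-point of $X_2(D_i)$ over $\xi$. Conversely, if they all
extend, then $\xi$ factors through $X_{i+1}$.
\end{lem}

\begin{proof}
Take formal coordinates $u_1,u_2$ centered on $\xi$, and write the equation
of $D$ as a sum of forms $f_i+f_{i+1}+\dotsb$ over $A$. The $i+1$
coefficients of $f_i$ generate a proper ideal $I\subset A$, and $\xi$
factors through $X_{i+1}$ if and only if $I=0$. We may assume that the
nodes lie in the chart $(u_1,u_2)=(ms,s)$. There $D_i$ has the equation
\[f_i(m,1)+sh,\qquad\text{where}\quad h:=f_{i+1}(m,1)+sf_{i+2}(m,1)+\dotsb.\]
At each node, $s$ and $h$ are formal coordinates over $A$. So if $I=0$,
then $X_2(D_i)$ is defined there by $s=h=0$, and the first assertion holds.

Conversely, suppose that each node extends. The partial derivatives of the
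equation with respect to $s$ and $h$ vanish at the extension. So the values
of $s$ and $h$ lie in $I$. The equation vanishes too. So
$f_i(m_j,1)\in I^2$, where $m_0,\dotsc,m_i$ are the values of $m$. The $m_j$
are distinct modulo the maximal ideal, so their Vandermonde matrix is
invertible. Hence $I\subset I^2$. Thus $I=0$.
\end{proof}

\section{Localized classes}\label{sc:virt}

\begin{sbs}{\bf The polynomials.}
Set $v:=c_1(\mathcal O_F(D))$ and $w_j:=c_j(\Omega^1_{F/Y})$. Write formally
$w_1=-\alpha-\beta$ and $w_2=\alpha\beta$. The top Chern class of
$\mathcal P^{i-1}_{F/Y}(D)$ is the following polynomial in $v,w_1,w_2$:
\[x_i:=\prod_{a,b\ge0,\ a+b<i}(v-a\alpha-b\beta).\]
Given a polynomial $R(v,w_1,w_2)$, reduce $R(v-ie,w_1+e,w_2-e^2)$ modulo
$e^3+w_1e^2+w_2e$, and define $Q(i,R)$ by writing the remainder as
\begin{equation}\label{eq:Q}
R+R_1e-Q(i,R)e^2.
\end{equation}

The Bell polynomials $P_r(a_\bullet)=P_r(a_1,\dotsc,a_r)$ are defined by
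$\sum P_rt^r/r!=\exp\sum a_st^s/s!$; set $P_r:=0$ for $r<0$. Put
$(s)_3:=s(s-1)(s-2)$. For all $s\ge0$, define recursively
\begin{equation}\label{eq:b}
\tilde b_{s+1}:=P_s\bigl(Q(2,\tilde b_\bullet)\bigr)x_2
 -(s)_3P_{s-3}\bigl(Q(3,\tilde b_\bullet)\bigr)x_3.
\end{equation}
Then the output of \cite[Algorithm~2.3]{KP04} is\footnote{In the expansion
of $x_4$ in the arXiv version of \cite{KP04}, the coefficient $29$ of
$v^5w_1^3w_2$ is a misprint for $429$; compare \cite[(2.3.3)]{De}.}
\begin{equation}\label{eq:b8}
b_s=\tilde b_s\quad\text{for } s\le7,\qquad
b_8=\tilde b_8+3281\cdot7!\,x_4.
\end{equation}

If $\pi$ is proper, let $\pi_\#R\in A^*(Y)$ be the operator
$\gamma\mapsto\pi_*(R\cap\pi^*\gamma)$. Such operators commute with all
bivariant classes, because Chern classes do. Set $a_s:=\pi_\#b_s$ and
$\tilde a_s:=\pi_\#\tilde b_s$.
\end{sbs}

\begin{sbs}{\bf The classes $z_r$.}\label{sb:z}
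Flat pullback, followed by the localized top Chern class of $\sigma_i$,
gives an operator
\[\theta_i\colon A_m(Y)\to A_{m-d_i}(X_i).\]
The image of $\theta_i\gamma$ in $A_*(F)$ is $x_i\cap\pi^*\gamma$. If $Y$ is
Cohen--Macaulay of pure dimension $n$ and if $\dim X_i\le n-d_i$, then
$\sigma_i$ is a regular section. In that case, $X_i$ is Cohen--Macaulay of
pure dimension $n-d_i$, and $\theta_i[Y]=[X_i]$. See
\cite[Section~14.1]{Fu}.

For every pair, we define a $Y$-scheme $\rho\colon V_r(D)\to Y$ and an
operator $z_r(D)\colon A_m(Y)\to A_{m-r}(V_r(D))$. For $r<0$, the scheme is
empty. For $r=0$, it is $Y$, and $z_0$ is the identity. For $r\ge1$, set
\begin{equation}\label{eq:z}
\begin{aligned}
V_r(D)&:=V_{r-1}(D_2)\sqcup V_{r-4}(D_3),\\
z_r(D)&:=z_{r-1}(D_2)\,\theta_2-(r-1)_3\,z_{r-4}(D_3)\,\theta_3.
\end{aligned}
\end{equation}
So a point of $V_r$ is a curve together with a sequence of blowups, each
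centered at a singular point of the preceding curve. The following
properties hold by induction on $r$.
\begin{enumerate}
\item[(a)] Forming $V_r$ commutes with base change, and $z_r$ is a bivariant
class: it commutes with proper pushforward, flat pullback, and Gysin
pullback. Indeed, $\theta_i$ is bivariant \cite[Chapter~17]{Fu}.
\item[(b)] Neither $V_r$ nor $z_r$ changes if $F$ is replaced by an open
subset containing the singular points of all the curves over $\rho(V_r)$.
\item[(c)] If $X_2/Y$ is proper, then so is $\rho$. Indeed, $X_2(D_i)$ is a
closed subset of the preimage of $X_2\times_YX_i$ in $F_i$, and so it is
proper over $X_i$. Hence $\rho$ is also proper if $\rho(V_r)$ lies in a
closed subset of $Y$ over which $X_2$ is proper.
\item[(d)] If a simple curve $C$ lies over $\rho(V_r)$, then $\mu(C)\ge r$,
by Lemma~\ref{lm:table}.
\end{enumerate}

Suppose that $\rho$ is proper, that $Y$ has pure dimension $n$, and that
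$\dim\rho(V_r)\le n-r$. Then $A_{n-r}(\rho(V_r))$ is a group of cycles. So
we obtain a well-defined \emph{cycle} on $Y$,
\[Z_r(D):=\rho_*z_r(D)[Y],\]
whose formation commutes with restriction to open subsets of $Y$.
\end{sbs}

\begin{prp}\label{pr:bell}
Assume $\pi$ is proper. Then $\rho_*z_r(D)\gamma=P_r(\tilde a_\bullet)\cap\gamma$
in $A_*(Y)$ for all $r\ge0$ and all $\gamma\in A_*(Y)$.
\end{prp}

\begin{proof}
On $F_i$, set $e:=c_1(\mathcal O(E))$. Since $E/X_i$ is the bundle of
tangent lines, $e^3+w_1e^2+w_2e=0$. The pullback of $\Omega^1_{F/Y}$ is a
subsheaf of $\Omega^1_{F_i/X_i}$ with quotient $\Omega^1_{E/X_i}$, which is
the restriction to $E$ of a line bundle of class $w_1+2e$. Hence the three
Chern classes of the induced pair are $v-ie$, $w_1+e$, and $w_2-e^2$.

So the value of a polynomial $R$ on the induced pair is \eqref{eq:Q}. Push
it down to $X_i$. The first term gives the pullback of $\pi_\#R$, because
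the blowup is birational on each fiber. The other two terms are supported
on $E$, and $e$ has degree $-1$ on the fibers of $E/X_i$; so they give $0$
and $Q(i,R)$. Thus the classes $\tilde a_s$ of the induced pair are the
restrictions to $X_i$ of $\pi^*\tilde a_s+Q(i,\tilde b_s)$.

The case $r=0$ is trivial. For $r\ge1$, by induction and \eqref{eq:z}, the
operator $\rho_*z_r(D)$ is
\[\pi_\#\Bigl(P_{r-1}\bigl(\pi^*\tilde a_\bullet+Q(2,\tilde b_\bullet)\bigr)x_2
 -(r-1)_3P_{r-4}\bigl(\pi^*\tilde a_\bullet+Q(3,\tilde b_\bullet)\bigr)x_3\Bigr).\]
Expand it using $P_m(a_\bullet+a'_\bullet)=\sum\binom msP_{m-s}(a_\bullet)P_s(a'_\bullet)$
and $(r-1)_3\binom{r-4}{s-3}=\binom{r-1}s(s)_3$. By \eqref{eq:b}, the result
is $\sum\binom{r-1}sP_{r-1-s}(\tilde a_\bullet)\tilde a_{s+1}$. This sum is
$P_r(\tilde a_\bullet)$, as we see by differentiating the generating series.
\end{proof}

\section{Simple singularities}\label{sc:simple}
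In this section and the next, $\pi$ is proper, and $Y$ is Cohen--Macaulay
of pure dimension $n$. The dimension of a subset of $Y$ means that of its
closure.

\begin{sbs}{\bf The cycle of nodal curves.}\label{sb:U}
Let $Y(\infty)$ be the locus of nonreduced curves. It is closed, as it is
the locus where $X_2/Y$ has infinite fibers. Let $W_r(D)$ be the complement
of the diagonals in the $r$-fold product $X_2\times_Y\dots\times_YX_2$, with
$W_0(D):=Y$ and $W_r(D):=\varnothing$ for $r<0$. It is cut out locally by
$3r$ equations in a scheme of pure dimension $n+2r$. So each of its
components has dimension at least $n-r$.

The symmetric group acts freely on $W_r(D)$. The quotient is the subscheme
of $\Hilb^r_{F/Y}$ of sets of $r$ distinct points whose squared ideal
contains the ideal of $D$. By definition \cite[Definition~5.1]{KP22}, the
cycle $U(D,r)$ is the direct image of the fundamental cycle of this
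quotient, with the components in $Y(\infty)$ omitted. (The map to $Y$ is
quasi-finite off $Y(\infty)$, and a component is sent to the closure of its
image, times its degree.) Thus $r!\,U(D,r)$ is the corresponding direct
image of $[W_r(D)]$.
\end{sbs}

\begin{dfn}
The pair is \emph{simple} if all its curves are simple and, for every $j$,
the set $Y_j\subset Y$ where $\mu\ge j$ has dimension at most $n-j$.
\end{dfn}

\begin{prp}\label{pr:simple}
Assume the pair is simple. Then for $i=2,3$, the scheme $X_i$ has pure
dimension $n-d_i$, and the induced pair is simple. Moreover, for all
$r\ge0$, the cycle $Z_r(D)$ is defined, and $Z_r(D)=r!\,U(D,r)$.
\end{prp}

\begin{proof}
The map $X_i\to Y$ is finite, and by Lemma~\ref{lm:table}, it carries the
set where $\mu(C_i)\ge j$ into $Y_{j+d_i}$. So that set has dimension at
most $n-d_i-j$. Taking $j=0$, we see that $X_i$ is Cohen--Macaulay of pure
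dimension $n-d_i$ and that $\theta_i[Y]=[X_i]$. The first assertion follows.
Also, $Z_r(D)$ is defined owing to \ref{sb:z}(d).

We prove the equation by induction on $r$, the case $r=0$ being trivial.
Set
\[W:=W_r(D),\qquad W':=W_{r-1}(D_2),\qquad W'':=W_{r-4}(D_3).\]
By \eqref{eq:z} and induction, $Z_r(D)$ is the direct image of
$[W']-(r-1)_3[W'']$. All three schemes are quasi-finite over $Y$, and lie
over $Y_r$. So they have pure dimension $n-r$.

Fix a point $\eta\in Y_r$ whose closure has dimension $n-r$. Its curve $C$
has $\mu(C)=r$. Change the base to the strict henselization of
$\mathcal O_{Y,\eta}$. The three schemes become Artinian, and their lengths
are the coefficients of $\overline{\{\eta\}}$ in their direct images. So it
suffices to show that $W'$ becomes the disjoint union of $W$ and
$(r-1)_3$ copies of $W''$.

A point of $W'$ consists of a point $x\in C$ and a list of $r-1$ distinct
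singular points of $C_2$. But $\mu(C_2)\le r-1$. So equality holds, $C_2$
has only nodes, and they are all on the list. By Lemma~\ref{lm:table}, $x$
is a node or an ordinary triple point. Similarly, a point of $W''$ consists
of an ordinary triple point $x$ and a list of the other $r-4$ singular
points of $C$, all nodes.

If $x$ is a node, then no point on the list lies on $E$. The open
subscheme of $W'$ defined by the latter condition is $W$, because the
blowup is an isomorphism off $E$. If $x$ is a triple point, then three
points on the list lie on $E$, and there are $(r-1)_3$ ways to place them
on the list. Fix one way. By Lemma~\ref{lm:ord} with $i=2$, the
corresponding part of $W'$ has the same points as $W''$ with values in
Artinian local rings. So it is isomorphic to $W''$, as desired.
\end{proof}

\section{The main theorem}\label{sc:main}
Let $Y(\I D)$ be the locus of curves of type $\I D$. Over any subvariety of
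$Y$ not in $Y(\infty)$, an embedded resolution of the generic curve spreads
out, and so the type is constant on a dense open subset. By Noetherian
induction, the $Y(\I D)$ are constructible, and almost all are empty.

The theorem below is \cite[Theorem~5.4]{KP22}, without the assumption that
the pair is strongly $8$-generic when $r=8$. Condition (ii) says that the
pair is $r$-generic.

\begin{thm}[Main]\label{th:main}
Let $\pi\colon F\to Y$ be smooth and projective of relative dimension $2$,
with $Y$ Cohen--Macaulay of pure dimension $n$. Let $D$ be a relative
effective divisor, and let $r\ge0$. Suppose that
\begin{enumerate}
\item[(i)] $\dim Y(\infty)\le n-r-1$, and
\item[(ii)] $\dim Y(\I D)\le n-\min(r+1,\cod\I D)$ for every type $\I D$,
\end{enumerate}
where the empty set has dimension $-\infty$. Then $Y(r\I A_1)$ is empty or
of pure codimension $r$, and its closure is the support of the nonnegative
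cycle $U(D,r)$. If $r\le8$, then in $A_{n-r}(Y)$,
\[r!\,[U(D,r)]=P_r(a_1,\dotsc,a_r)\cap[Y].\]
\end{thm}

\begin{proof}
Off $Y(\infty)$, the scheme $W_r(D)$ is quasi-finite over $Y$, and its image
contains $Y(r\I A_1)$. By \ref{sb:sing}, the rest of the image lies in the
$Y(\I D)$ with $\cod\I D>r$, so it has dimension less than $n-r$. But each
component of $W_r(D)$ has dimension at least $n-r$. Hence, off $Y(\infty)$,
each component has dimension $n-r$, and its generic point lies over
$Y(r\I A_1)$. The first assertion follows.

Removing a closed subset of dimension less than $n-r$ does not change
$A_{n-r}(Y)$. So we may assume that every curve is reduced, with
$\cod\I D\le r$. If $r\le7$, then the pair is simple by \ref{sb:sing} and
(ii). So Propositions~\ref{pr:bell} and~\ref{pr:simple} give the formula.

Let $r=8$. Then the pair is simple off the closed set $\pi(X_4)$. A curve
over $\pi(X_4)$ has just one singular point, an ordinary quadruple point.
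So above $\pi(X_4)$, the sets $X_2$, $X_3$, $X_4$ coincide, and by (ii), they
have dimension at most $n-8$. Together with Proposition~\ref{pr:simple},
this shows that $X_i$ is Cohen--Macaulay of pure dimension $n-d_i$ with
$\theta_i[Y]=[X_i]$ for $i=2,3,4$. It also shows that the three cycles in the
following equation are defined; the equation itself holds by \eqref{eq:z}:
\[Z_8(D)=\pi_*Z_7(D_2)-210\,\pi_*Z_4(D_3).\]
Off $\pi(X_4)$, this cycle equals $8!\,U(D,8)$ by
Proposition~\ref{pr:simple}. No component of $U(D,8)$ lies in $\pi(X_4)$. So
it remains to find the parts of $Z_4(D_3)$ and $Z_7(D_2)$ supported on
$X_4$.

The pair $(F_3/X_3,D_3)$ is simple, since its curves over $X_4$ have just
four nodes. So $Z_4(D_3)$ is the direct image of $[W_4(D_3)]$. Over the
strict henselization of $X_3$ at a generic point of $X_4$, the scheme
$W_4(D_3)$ consists of $4!$ copies of $X_4$, by Lemma~\ref{lm:ord} with
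$i=3$. Thus the first part is $4!\,[X_4]$.

The second part is the \emph{correction term}. By
Proposition~\ref{pr:spec} and Theorem~\ref{th:value} below, it equals
$-3280\cdot7!\,[X_4]$. Since $210\cdot4!=7!$, we conclude that
\[8!\,U(D,8)=Z_8(D)+3281\cdot7!\,\pi_*[X_4].\]
By Proposition~\ref{pr:bell}, the class of the right side is
$\bigl(P_8(\tilde a_\bullet)+3281\cdot7!\,\pi_\#x_4\bigr)\cap[Y]$. By
\eqref{eq:b8}, this is $P_8(a_\bullet)\cap[Y]$.
\end{proof}

\begin{rmk}
Divided by $7!$, the correction term represents the difference displayed in
\cite[(5.3)]{KP22}. Its coefficient is quoted there as $3280$. The minus
sign found here is the one that yields the term $+3281\cdot7!\,x_4$ of the
algorithm.
\end{rmk}

\section{Specializing the correction term}\label{sc:spec}

\begin{sbs}{\bf Plane quartics.}\label{sb:quartic}
Fix a binary quartic form $g_4$ with distinct roots. Let $\bb A^7$ be the
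space of pairs $(g_2,g_3)$ of binary forms of degrees $2$ and $3$. It
parameterizes the quartics in $\bb P^2$ with affine equation $g_2+g_3+g_4=0$.
They meet the line at infinity transversally. So they are reduced, and they
are smooth along that line. Let $S$ be the blowup of $\bb P^2$ at the origin.
Pull the quartics back to $S$, and subtract $2E$. We obtain a pair
$(S\times\bb A^7/\bb A^7,\Gamma)$.
\end{sbs}

\begin{lem}\label{lm:quartic}
The scheme $V_7(\Gamma)$ lies over $0\in\bb A^7$. Hence
$Z_7(\Gamma)=\kappa(g_4)[0]$ for some integer $\kappa(g_4)$.
\end{lem}

\begin{proof}
Let $C$ be a quartic with $(g_2,g_3)\ne0$. It has no quadruple point, since
such a point would be its only singular point, and so would be the origin.
It is classical that a reduced plane quartic with no quadruple point is
simple, with $\mu\le7$; see \cite[Section~8.7]{Do}. (The double plane
branched along it is a del Pezzo surface of degree $2$. Its minimal
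resolution has Picard number $8$, and has $\mu$ exceptional curves, which
span a negative definite lattice.) So $\mu(C_2)\le6$ by
Lemma~\ref{lm:table}, and \ref{sb:z}(d) applies.
\end{proof}

\begin{prp}\label{pr:spec}
In the case $r=8$ of the proof of Theorem~{\rm\ref{th:main}}, let $N$ be an
irreducible component of $X_4$, and $\ell$ its multiplicity in $[X_4]$. Then
the coefficient of $N$ in $Z_7(D_2)$ is $\ell\,\kappa(g_4)$ for some $g_4$.
\end{prp}

\begin{proof}
Take an affine neighborhood $T\subset X_2$ of the generic point of $N$, and
replace $X_4$ and $N$ by their traces on $T$. For $T$ small, $X_4$ has
support $N$, and over $T$, the scheme $V_7(D_2)$ lies above $N$. Shrinking
$T$ further, choose an affine neighborhood $O\subset F\times_YT$ of the
tautological section on which functions $u=(u_1,u_2)$ generate the ideal of
the section, and on which $D$ has an equation $f$. Write
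\[f=f_2(u)+f_3(u)+f_4(u),\]
where $f_j$ is a form of degree $j$, with coefficients in $\mathcal O(T)$ for
$j=2,3$ and in $\mathcal O(O)$ for $j=4$. The seven coefficients of $f_2$ and
$f_3$ generate the ideal of $X_4$ in $T$.

We now rescale $u$ by a parameter $\lambda$. Define
$M\subset T\times\bb A^7\times\bb A^1$ by the seven equations
\[f_2=\lambda^2g_2,\qquad f_3=\lambda g_3.\]
The part of $M$ where $\lambda\ne0$ is $T\times\bb G_m$, of dimension $n$. The
fiber $M_0$ is $X_4\times\bb A^7$, of dimension $n-1$. As $T$ is
Cohen--Macaulay of pure dimension $n-1$, it follows that $M$ is
Cohen--Macaulay of pure dimension $n$, and that $M_0$ and $M_1=T$ are
Cartier divisors on $M$.

Define $O'\subset(O\times_TM)\times\bb A^2$ by $u=\lambda u'$, where $u'$
denotes the coordinates on $\bb A^2$. By the Jacobian criterion, $O'/M$ is
smooth of relative dimension $2$. On $O'$, form the divisor
\[g_2(u')+g_3(u')+f_4(u')=0.\]
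Blow up the section $u'=0$, and subtract $2E$. We obtain a pair over $M$,
with divisor $\Delta$ say. Where $\lambda\ne0$, the displayed equation is
$\lambda^{-4}f$; so the pair is the pullback of the part of $(F_2/X_2,D_2)$
over $O$. Over $\{x\}\times\bb A^7\subset M_0$, it is the pair of
\ref{sb:quartic}, minus the line at infinity, with $g_4$ the tangent cone at
the quadruple point $x$. By \ref{sb:z}(b), passing to these open parts does
not affect $V_7$ or $z_7$.

By the choice of $T$ and by Lemma~\ref{lm:quartic}, the scheme $V_7(\Delta)$
lies over the locus $g_2=g_3=0$ of $M$, whose support is $N\times\bb A^1$.
The singular locus of each curve over this locus is $E$. So $V_7(\Delta)$ is
proper over $M$ by \ref{sb:z}(c). Since $N\times\bb A^1$ is irreducible of
dimension $n-7$, there is an integer $c$ with
\[Z_7(\Delta)=c\,[N\times\bb A^1].\]

Specialize this equation, using \ref{sb:z}(a). At $\lambda=1$, it says that
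$c$ is the coefficient of $N$ in $Z_7(D_2)$. At $\lambda=0$, since
$[M_0]=\ell\,[N\times\bb A^7]$, it says that
$c\,[N]=\ell\,\rho_*z_7[N\times\bb A^7]$. Pull the latter equation back to a
smooth closed point of $N$. We get $c=\ell\,\kappa(g_4)$.
\end{proof}

\section{The value of the correction term}\label{sc:value}
We compute $\kappa=\kappa(g_4)$ directly; the answer does not depend on
$g_4$. Lemma~\ref{lm:loc} expresses it by three derivatives of the
generating series of the $\tilde b_s$. Lemma~\ref{lm:solve} solves the
recursion \eqref{eq:b} on two planes, and that suffices to find these
derivatives.

\begin{sbs}{\bf Generating series.}
View the $\tilde b_s$ as polynomials in $v,\alpha,\beta$, and set
\[B:=\sum_{s\ge1}\tilde b_s\frac{t^s}{s!},\qquad \Phi:=\frac B\alpha,\qquad
 G(v,\alpha,\beta):=\exp\frac B{\alpha\beta}.\]
Let $\Phi_v,\Phi_\alpha,\Phi_\beta\in\bb Q[[t]]$ be the partial derivatives of
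$\Phi$ at $(v,\alpha,\beta)=(2,1,0)$.

The recursion \eqref{eq:b} says that
$\partial_tB=x_2\exp Q(2,B)-t^3x_3\exp Q(3,B)$. Lagrange interpolation at the
roots $0,\alpha,\beta$ of $e^3+w_1e^2+w_2e$ gives
\[Q(i,R)+\frac{R(v,\alpha,\beta)}{\alpha\beta}
 =\frac{R(v-i\alpha,\alpha,\beta-\alpha)}{\alpha(\beta-\alpha)}
 +\frac{R(v-i\beta,\alpha-\beta,\beta)}{(\alpha-\beta)\beta}.\]
Therefore,
\begin{equation}\label{eq:blowup}
\alpha\beta\,\partial_tG=x_2G_2-t^3x_3G_3,\quad\text{where}\quad
G_i:=G(v-i\alpha,\alpha,\beta-\alpha)\,G(v-i\beta,\alpha-\beta,\beta).
\end{equation}
Note also that $x_2=v(v-\alpha)(v-\beta)$ divides $x_3$, and so divides $B$.
\end{sbs}

\begin{lem}\label{lm:loc}
The coefficient of $t^7$ in $H:=\exp(2\Phi_v-\Phi_\alpha+2\Phi_\beta)$ is
$8\kappa/7!$.
\end{lem}

\begin{proof}
Let $\bb G_m$ act with weight $1$ on the affine plane and on $g_3$, and with
weight $2$ on $g_2$. Then $g_2+g_3+g_4$ has weight $4$, so $\Gamma$ is
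invariant. Equivariant Chow groups are the Chow groups of mixed spaces
\cite{EG}, and over the mixed space of $\bb A^7$, we again have a pair. So
Proposition~\ref{pr:bell} and Lemma~\ref{lm:quartic} hold equivariantly,
with the same $\kappa$ by \ref{sb:z}(a). Let $h$ be the class of the
representation of weight $1$. Then in $A^*_{\bb G_m}(\bb A^7)=\bb Z[h]$,
\[P_7(\tilde a_\bullet)=\kappa\,[0]=\kappa\,h^4(2h)^3=8\kappa h^7.\]

We compute $\tilde a_s=\int_S\tilde b_s$ by the localization formula
\cite{EG}: it is the sum, over the fixed components, of the integrals of
$\tilde b_s$ divided by the Euler class of the normal bundle. The fixed
components are $E$ and the line at infinity. On either one, let $p$ be the
class of a point, so $p^2=0$. Take $\alpha$ and $\beta=2p$ to be the classes
of its normal and tangent bundles.

On the line at infinity, $v=4p$. So $x_2=0$, and there is no contribution.
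On $E$, we have $\alpha=h-p$ and $v=4h-2\alpha=2h+2p$. Setting $h=1$, we
obtain
\[\sum\tilde a_s\frac{t^s}{s!}=\int_E\Phi(2+2p,\,1-p,\,2p)
 =2\Phi_v-\Phi_\alpha+2\Phi_\beta.\]
Exponentiating gives the lemma.
\end{proof}

\begin{lem}\label{lm:solve}
Set $\sA_\beta(v):=G(v,v/2,\beta)$ and $\sK_\beta(v):=G(v,(v-\beta)/2,\beta)$.
Then
\begin{align}
\sA_\beta(v)&=\sum_{r\ge0}\frac{t^r}{r!\,\beta^r}\prod_{j=0}^{2r-1}(v-j\beta),
 \label{eq:A}\\
\sK_\beta(v)&=\sA_\beta(v+\beta)+\tfrac12t^2v(v+\beta)\,\sA_\beta(v-\beta).
 \label{eq:K}
\end{align}
\end{lem}

\begin{proof}
We drop the subscript $\beta$. Since $x_2$ divides $B$, we have $G=1$
whenever $v$ is $0$, $\alpha$, or $\beta$. If $v=\alpha+\beta$, then $x_3=0$
and $G_2=1$ and $x_2=v\alpha\beta$; so \eqref{eq:blowup} gives $G=1+vt$.

If $v=2\alpha$, then $x_3=0$ and $G_2=\sA(v-2\beta)$ and
$x_2/\alpha=v(v-\beta)$. So
\begin{equation}\label{eq:dA}
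\beta\,\partial_t\sA(v)=v(v-\beta)\,\sA(v-2\beta),
\end{equation}
and \eqref{eq:A} follows.

If $v=2\alpha+\beta$, then $G_2=(1+\beta t)\sK(v-2\beta)$ and
$G_3=\sA(v-3\beta)$. Also $x_2/\alpha=v(v+\beta)$ and
$x_3/x_2=\frac12\beta(v-\beta)(v-2\beta)$. So
\[\frac{\beta\,\partial_t\sK(v)}{v(v+\beta)}
 =(1+\beta t)\sK(v-2\beta)-\tfrac12\beta t^3(v-\beta)(v-2\beta)\sA(v-3\beta).\]
This equation determines $\sK$ from its constant term $1$. Substitute the
right side of \eqref{eq:K} for $\sK$, and use \eqref{eq:dA}. Both sides
become
\[(1+\beta t)\sA(v-\beta)+\tfrac12t^2(v-\beta)(v-2\beta)\sA(v-3\beta).\]
Thus \eqref{eq:K} holds.
\end{proof}

\begin{thm}\label{th:value}
For every $g_4$, we have $\kappa(g_4)=-3280\cdot7!$.
\end{thm}

\begin{proof}
Recall that $\log G=\Phi/\beta$. Expand $\Phi$ to first order at $(2,1,0)$.
For each integer $m$, we find that, coefficientwise in $t$,
\begin{align*}
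J_m:=\lim_{\beta\to0}\sA_\beta(2+m\beta)\,\sA_{-\beta}(2)
 &=\exp\bigl(m\Phi_v+\tfrac m2\Phi_\alpha+2\Phi_\beta\bigr),\\
\lim_{\beta\to0}\sK_\beta(2+\beta)\,\sA_{-\beta}(2)&=J_0\exp\Phi_v.
\end{align*}
So $J_m=J_0q^m$, where $q:=\exp(\Phi_v+\frac12\Phi_\alpha)$. By \eqref{eq:K},
the second limit is also $J_2+2t^2J_0$. Hence $\exp\Phi_v=q^2+2t^2$, and
\begin{equation}\label{eq:H}
H=J_{-2}\exp(4\Phi_v)=\sum_{j=0}^4\binom4j(2t^2)^jJ_{6-2j}.
\end{equation}

We claim that the coefficient of $t^r$ in $J_m$ is $4^r\binom{m-r}r$. First,
\eqref{eq:A} gives
$\sA_\beta(v)-\sA_\beta(v-\beta)=2t(v-\beta)\sA_\beta(v-2\beta)$, and so
\[J_m-J_{m-1}=4tJ_{m-2}.\]
The claimed coefficients satisfy the same relation, and they are correct
for $r=0$. So by induction on $r$, it suffices to check the claim at one
value of $m$ for each $r\ge1$. Take $m=2r-1$, where $\binom{m-r}r=0$. By
\eqref{eq:A}, the coefficient of $t^r$ in
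$\sA_\beta(2+m\beta)\sA_{-\beta}(2)$ is then
\[\beta^{-r}\prod_{j=0}^{2r-1}(2+j\beta)\cdot\sum_{l=0}^r\frac{(-1)^l}{l!\,(r-l)!}=0.\]
The claim follows.

In particular, for $j\le3$, the coefficient of $t^{7-2j}$ in $J_{6-2j}$ is
$4^{7-2j}\binom{-1}{7-2j}=-4^{7-2j}$. So Lemma~\ref{lm:loc} and \eqref{eq:H}
yield
\[\frac\kappa{7!}=-\frac18\sum_{j=0}^3\binom4j2^j4^{7-2j}
 =-\frac12\sum_{j=0}^3\binom4j8^{4-j}=-\frac{9^4-1}2=-3280.\qedhere\]
\end{proof}

\end{document}
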